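\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ua}{\underline{\alpha}_N}
\newcommand{\uphi}{\underline{\phi}}
\newcommand{\ophi}{\overline{\phi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of coexistence under forest fire epidemics]{A short proof of coexistence and domination in a population model with forest fire epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fredes, Linker and Remenik studied two species which compete for the sites of a random 3-regular graph and suffer from separate forest fire epidemics. They showed that the fitter species survives, and that the other one either coexists with it or dies out quickly in suitable ranges of the parameters. We give a short, self-contained proof of this theorem. Each of its three assertions is reduced to an elementary inequality describing how a quotient of the two densities changes in one time step. The proof also gives survival times $\exp(N^{1-o(1)})$ on a graph with $N$ vertices, exponential ones when the infection probabilities stay bounded away from zero, and a coexistence threshold which is logarithmic in the fitness of the stronger species.
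\end{abstract}

\maketitle

\section{Introduction and main results}

When two species compete for a single resource, the simplest models predict that the more fertile one excludes the other. A host-specific disease can overturn this prediction, because it does most of its damage to whichever species has become crowded. Fredes, Linker and Remenik \cite{FLR22} established this effect for a two-type version of the gypsy moth model of Durrett and Remenik \cite{DR09}. The densities in their model are approximated by a planar map which appears to be chaotic, and most of their proof is a detailed study of its orbits. The purpose of this paper is to show that a single application of the map contains all the information that is needed.

\subsection{The two-type moth model}

For even $N\geq4$, let $G_N$ be uniformly distributed among the connected 3-regular graphs on $N$ vertices. The graph is sampled once and does not change in time. Each site is vacant or holds one individual, of type 1 or 2. Given parameters $\beta_i>0$ and $\alpha_{i,N}\in[0,1]$, a time step consists of two stages.

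\smallskip
\noindent\underline{Growth:} Every individual of type $i$ is replaced by a Poisson$[\beta_i]$ number of offspring, which land on independent uniform sites. A site on which some offspring land keeps one of them, chosen uniformly. The other sites are vacant.

\noindent\underline{Epidemic:} Sites of type $i$ are attacked independently with probability $\alpha_{i,N}$. Every connected component of type $i$ sites which contains an attacked site is emptied.
\smallskip

As in \cite{FLR22}, we assume throughout that
\begin{equation}\label{eq:alpha}
\alpha_{i,N}\longrightarrow\alpha_i\in[0,1)\quad(i=1,2),\qquad \ua\log N\longrightarrow\infty,\quad\text{where }\ua=\min_i\alpha_{i,N}.
\end{equation}
Let $\rho_k(i)$ be the fraction of sites of type $i$ after $k$ steps. The vector $\rho_k=(\rho_k(1),\rho_k(2))$ lies in $\Delta=\{p\in[0,1]^2:p_1+p_2\leq1\}$. The \emph{extinction time} of type $i$ is $\tau^i_N=\inf\{k\geq1:\rho_k(i)=0\}$, and its \emph{fitness} is $\phi_i=(1-\alpha_i)\beta_i$.

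\subsection{Coexistence and domination}

Write
\[\psi(x)=\int_0^1e^{-tx}\,dt=\frac{1-e^{-x}}{x},\qquad\psi(0)=1.\]
Let $\kappa\in(0,1)$ be the solution of $\psi(\beta_2)^{1-\kappa}e^{3\kappa\beta_2}=1$, and set
\[\uphi=1+\tfrac13\log(8\phi_2),\qquad\ophi=\phi_2^{\kappa}.\]
Both thresholds depend only on $\phi_2$ and $\alpha_2$. We have $\ophi\in(1,\phi_2)$ for every $\phi_2>1$, and $\uphi\in(1,\phi_2)$ for every $\phi_2\geq2$.

\begin{theo}\label{thm:main}
Assume \eqref{eq:alpha} and $1<\phi_1<\phi_2$. There is a $c'>0$ with the following property. For every $l>0$ there are $C$ and $N_0$ such that, with
\begin{equation}\label{eq:TN}
T_N=\exp\!\big(Ne^{-C/\ua}\big),
\end{equation}
for all $N\geq N_0$ and all initial configurations with $\rho_0(2)\geq l$ we have
\begin{equation}\label{eq:surv}
\P(\tau^2_N\geq T_N)\geq1-N^{-1/2},
\end{equation}
and moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
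\item \textup{(Coexistence)} If $\phi_1>\uphi$ and $\rho_0(1)\geq l$, then $\P(\tau^1_N\geq T_N)\geq1-N^{-1/2}$.
\item \textup{(Domination)} If $\phi_1<\ophi$, then $\P(\tau^1_N\leq c'\log N)\geq1-N^{-1/2}$.
\end{enumerate}
\end{theo}

By \eqref{eq:alpha}, $T_N=\exp(N^{1-o(1)})$. Two remarks relate the theorem to that of Fredes, Linker and Remenik.

\begin{remark}
Theorem \ref{thm:main} contains \cite[Thm.~1.1]{FLR22}. There the survival time is $e^{c_1\ua\log N}$. The error probability is a constant times $e^{-c_2\ua\log N}$ for survival and coexistence, and $\log(N)e^{-c_2'\ua\log N}$ for domination. Since $\ua\leq1$, and $T_N\geq N$ for large $N$, we obtain these bounds with $c_1=1$ and $c_2=c_2'=\frac12$.

The finitely many $N<N_0$ are covered by enlarging the constant prefactor. The bound for domination has no such prefactor and has to be read for $N$ large in terms of $l$: if $l=1/N$, type 2 may consist of one individual, which is childless with probability $e^{-\beta_2}$. Alternatively, one can lower $c_2'$ until that bound is vacuous for $N<N_0$.
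\end{remark}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\alpha_1,\alpha_2>0$, then $T_N\geq e^{cN}$ for some $c>0$ and all large $N$. Exponential survival is expected but left open in \cite{FLR22}. We do not obtain it when some $\alpha_i$ vanishes.
\item A finer version of the theorem, \cite[Thm.~2.7]{FLR22}, uses specific thresholds $\mathcal F_1$ for coexistence and $\mathcal F_2$ for domination. For fixed $\alpha_2$ and large $\phi_2$, $\mathcal F_1$ has order $\sqrt{\phi_2\log\phi_2}$ and $\mathcal F_2-1$ has order $\phi_2e^{-3\phi_2/2}$. In comparison, $\uphi$ has order $\log\phi_2$ and $\ophi-1$ has order $(\log\phi_2)^2/\phi_2$, so both of our regions are then larger. For moderate $\phi_2$ theirs can be better. Appendix \ref{app}, which is not needed for Theorem \ref{thm:main}, shows that our argument covers their regions too.
\end{enumerate}
\end{remark}

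The proof has two ingredients. The first is that, for $T_N$ consecutive steps, $\rho_{k+1}$ is within a small fixed distance of $h(\rho_k)$, where $h$ is the limiting map. The second is a choice of quantities which move in a known direction at each step:
\[\frac{p_2}{\phi_2-\phi_1+\beta_1p_1},\qquad\frac{p_1}{p_2^{\theta}},\qquad\frac{p_1}{p_2^{\kappa}},\qquad\text{where }\theta=\frac1{3\uphi}.\]
The first increases when type 2 is rare. In the coexistence regime the second increases when type 1 is rare: whenever type 2 takes most of the space, it is decimated in the same step, and the denominator credits type 1 with this collapse. In the domination regime the third contracts everywhere. These three facts replace the interior-recurrent sets, the linearized dynamics and the analysis of level curves in \cite[Sec.~4]{FLR22}.

The map $h$ and the approximation of $G_N$ by a tree are taken from \cite{DR09,FLR22}; we reprove what we use. Our quotients are one-step instances of the average Lyapunov functions of permanence theory \cite{Hof81,HM82,HHJ87}. For related comparisons between the growth rates of two species, see \cite{FY91,Kon06} on exclusion and \cite{KC10} on coexistence. Treating one species first and the other on the resulting invariant set is also standard, see e.g.\ \cite{Kan11}. So is the principle that an attracting region of a map yields long survival for its random perturbations \cite{Sch06,FS14}. What we contribute is the choice of the quotients for this model and the resulting proof. The only outside results we use are the bounded differences inequality and a basic fact about the configuration model, both stated in Section \ref{sec:approx}.

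\section{The limiting dynamical system}

\subsection{The limiting map}

For $p\in\Delta$ let
\[S(p)=\beta_1p_1+\beta_2p_2,\qquad q_i(p)=\beta_ip_i\,\psi(S(p)).\]
If the current densities are $p$, the numbers of type $i$ offspring landing on the various sites are independent Poisson$[\beta_ip_i]$ variables. After growth the sites are therefore independent, and each has type $i$ with probability $q_i(p)$.

To describe the epidemic, define for $a,q\in[0,1]$
\[W_a(q)=\frac{2(1-q)}{1+\sqrt{1-4(1-a)q(1-q)}},\qquad g_a(q)=(1-a)\,q\,W_a(q)^3.\]
Both functions are jointly continuous in $(a,q)$. The square root lies between $|1-2q|$ and $1$, so
\begin{equation}\label{eq:W}
1-q\leq W_a(q)\leq\min\{1,2(1-q)\}.
\end{equation}
The next formula is \cite[Prop.~2.1]{FLR22}.

\begin{lemma}\label{lem:tree}
On the infinite 3-regular tree, let sites be open independently with probability $q$, and let open sites be attacked independently with probability $a>0$. The probability that a given site is open and its open cluster contains no attacked site is $g_a(q)$.
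\end{lemma}

\begin{proof}
Let $u$ be the probability that the open cluster of the root of a binary tree contains no attacked site, the cluster being empty if the root is closed. Conditioning on the root gives
\begin{equation}\label{eq:quad}
u=1-q+(1-a)qu^2.
\end{equation}
This equation has only one solution in $[0,1]$. That is clear for $q=0$. For $q>0$, the right side minus the left side is convex in $u$, nonnegative at $0$ and negative at $1$. As $W_a(q)$ is a solution, $u=W_a(q)$. Three binary trees hang from the given site, so the required probability is $(1-a)qu^3$.
\end{proof}

The limiting map $h=(h_1,h_2)$ is given by
\[h_i(p)=g_{\alpha_i}(q_i(p))=p_iR_i(p),\qquad R_i(p)=\phi_i\,\psi(S(p))\,W_{\alpha_i}(q_i(p))^3.\]
We have $h_i\leq q_i$ and $q_1+q_2=1-e^{-S}<1$. Hence $h$ maps $\Delta$ into itself and, by \eqref{eq:W}, the growth factors $R_i$ are continuous and strictly positive on $\Delta$.

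\subsection{Approximation of the particle system}

Given $\delta>0$, consider the events
\[E_n=\big\{\|\rho_{k+1}-h(\rho_k)\|_\infty\leq\delta\ \text{ for all }0\leq k<n\big\}.\]
On $E_n$ the errors may accumulate, and we never compare $\rho_k$ with the iterate $h^k(\rho_0)$.

\begin{prop}\label{prop:approx}
For every $\delta>0$ there are $C$ and $N_0$ such that, with $T_N$ as in \eqref{eq:TN}, $\P(E_{\lceil T_N\rceil})\geq1-N^{-2/3}$ for all $N\geq N_0$ and all initial configurations.
\end{prop}

The proof is given in Section \ref{sec:approx}.

\subsection{Three inequalities}

The following proposition is all that we need to know about the dynamics of $h$. By a \emph{weight} we mean a continuous function $w:(0,1]\to(0,\infty)$.

\begin{prop}\label{prop:ineq}
Let $1<\phi_1<\phi_2$, and let $p$ range over $\Delta$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Survival)} The function $v(y)=\phi_2-\phi_1+\beta_1y$ satisfies
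\begin{equation}\tag{S}\label{S}
v(h_1(p))<R_2(p)\,v(p_1)\qquad\text{whenever }p_2=0.
\end{equation}
\item \textup{(Coexistence)} If $\phi_1>\uphi$, the weight $w(y)=y^\theta$ with $\theta=1/(3\uphi)$ satisfies
\begin{equation}\tag{C}\label{C}
w(h_2(p))<R_1(p)\,w(p_2)\qquad\text{whenever }p_1=0<p_2.
\end{equation}
\item \textup{(Domination)} If $\phi_1<\ophi$, the weight $w(y)=y^\kappa$ and the constant $\gamma=\phi_1/\ophi<1$ satisfy
\begin{equation}\tag{D}\label{D}
\phi_1\psi(S(p))\,w(p_2)\leq\gamma\,w(h_2(p))\qquad\text{whenever }p_2>0.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Note that $\psi$ is decreasing, and that $1/\psi(x)\leq1+x$ because $e^x\geq1+x$.

(a) Put $x=\beta_1p_1$ and $d=\phi_2-\phi_1$. Then $R_2=\phi_2\psi(x)$ and $\beta_1h_1\leq\phi_1x\psi(x)$, so
\[\frac{v(h_1)}{\psi(x)}\leq d(1+x)+\phi_1x=d+\phi_2x<\phi_2(d+x)=\frac{R_2\,v(p_1)}{\psi(x)}.\]

(b) Put $x=\beta_2p_2$. Then $R_1=\phi_1\psi(x)$ and $q_2=1-e^{-x}$, so \eqref{eq:W} gives $R_2\leq8\phi_2e^{-3x}$. Taking logarithms,
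\[\frac1{\psi(x)}\leq1+x\leq\uphi-\tfrac13\log R_2=\uphi\,(1-\theta\log R_2)\leq\uphi\,R_2^{-\theta}.\]
Thus $R_1\geq(\phi_1/\uphi)R_2^\theta>R_2^\theta=w(h_2)/w(p_2)$.

(c) Put $x=\beta_2p_2$, so that $x\leq S$ and $x\leq\beta_2$. Then $q_2\leq x\psi(x)=1-e^{-x}$, so \eqref{eq:W} gives $R_2\geq\phi_2\psi(S)e^{-3x}$. Jensen's inequality, applied to the integral defining $\psi$, gives $\psi(x)\leq\psi(\beta_2)^{x/\beta_2}$. Therefore
\[\frac{\phi_1\psi(S)}{R_2^\kappa}\leq\gamma\,\psi(S)^{1-\kappa}e^{3\kappa x}\leq\gamma\,\psi(x)^{1-\kappa}e^{3\kappa x}\leq\gamma\big(\psi(\beta_2)^{1-\kappa}e^{3\kappa\beta_2}\big)^{x/\beta_2}=\gamma.\]
Since $R_2^\kappa=w(h_2)/w(p_2)$, this is \eqref{D}.
\end{proof}

\section{Proof of the approximation result}\label{sec:approx}

We use two standard facts.
\begin{itemize}[leftmargin=15pt]
\item \emph{Configuration model} \cite[Ch.~9]{JLR00}. Attach three half-edges to each of $N$ vertices and match the half-edges uniformly at random. The resulting multigraph is simple and connected with probability bounded away from $0$. Conditionally on this event it has the law of $G_N$.
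\item \emph{Bounded differences} \cite{McD89}. Let $Z$ be a function of $N$ independent variables which changes by at most $b/N$ when one variable is changed. Then each of $\P(Z\geq\E Z+\eps)$ and $\P(Z\leq\E Z-\eps)$ is at most $\exp(-2\eps^2N/b^2)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
We may assume $\delta<1$. Set
\[\eps=\delta/4,\qquad L=\big\lceil\ua^{-1}\log(1/\eps)\big\rceil,\qquad b=3\cdot2^L.\]
Then $(1-\alpha_{i,N})^L\leq\eps$ for $i=1,2$. Since $\ua\leq1$, there is a $C$ depending only on $\delta$ such that
\begin{equation}\label{eq:b}
b^2/\eps^2\leq e^{C/\ua}=N^{o(1)}.
\end{equation}
We use this $C$ in \eqref{eq:TN}, and take $N$ large.

\smallskip
\emph{The graph.} A ball of radius $L$ contains at most $b-2$ sites. Call its center \emph{tree-like} if equality holds. The paths of length at most $L$ from a tree-like site form a copy of the ball of radius $L$ in the 3-regular tree.

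In the configuration model, explore the ball around a given site by revealing one matched pair at a time, stopping if a pair leads to a site already seen. There are fewer than $b$ pairs to reveal, and each causes a stop with conditional probability at most $3b/(3N-2b)\leq3b/N$. If there is no stop, the site is tree-like. Hence the expected number of sites of $G_N$ which are not tree-like is $O(b^2)$. By Markov's inequality and \eqref{eq:b}, outside an event of probability at most $N^{-1+o(1)}$ there are no more than $\eps N$ of them. We now condition on a graph with this property.

\smallskip
\emph{One step.} Start from any configuration with densities $p$, fix a type $i$, and write $a=\alpha_{i,N}$ and $q=q_i(p)$. Call a site open if it has type $i$ after growth. The states of the sites (closed, open and attacked, or open and not attacked) are independent, with the law in Lemma \ref{lem:tree}. For a site $z$ consider the following events, in which paths are self-avoiding:
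\begin{itemize}[leftmargin=35pt]
\item[$A_z$:] $z$ is open and its open cluster contains no attacked site;
\item[$A_z^+$:] $z$ is open and no open path of length at most $L$ from $z$ contains an attacked site;
\item[$A_z^-$:] $A_z^+$ holds and there is no open path of length $L$ from $z$.
\end{itemize}
We have $A_z^-\subseteq A_z\subseteq A_z^+$, so the variables $Z^\pm=N^{-1}\sum_z\mathbf 1_{A_z^\pm}$ satisfy $Z^-\leq\rho_1(i)\leq Z^+$. Conditioning on the set of open sites and selecting one open path of length $L$ from $z$, if there is one, shows that $\P(A_z^+\setminus A_z^-)\leq(1-a)^L\leq\eps$.

The inclusions and the last bound hold on the infinite tree as well, where $\P(A_z)=g_a(q)$. For a tree-like site of $G_N$ the probabilities of $A_z^\pm$ are the same as on the tree, so they are within $\eps$ of $g_a(q)$. By uniform continuity, $|g_a(q)-h_i(p)|\leq\eps$ for large $N$, uniformly in $p$. Allowing for the sites which are not tree-like, we get
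\[|\E Z^\pm-h_i(p)|\leq3\eps.\]
The state of one site affects $A_z^\pm$ only for $z$ within distance $L$ of it, and so changes $Z^\pm$ by at most $b/N$. Apply the bounded differences inequality to the upper tail of $Z^+$ and the lower tail of $Z^-$, for both types. Together with \eqref{eq:b} this yields
\[\P\big(\|\rho_1-h(p)\|_\infty>\delta\big)\leq4\exp(-2\eps^2N/b^2)\leq4T_N^{-2}.\]

\smallskip
\emph{Many steps.} Given the graph the process is Markov, and the last bound holds from every configuration. A union bound over $\lceil T_N\rceil\leq2T_N$ steps, followed by an average over the graph, gives
\[1-\P(E_{\lceil T_N\rceil})\leq N^{-1+o(1)}+8/T_N\leq N^{-2/3}.\qedhere\]
\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{Trapping sets}

The next lemma turns a strict inequality on the boundary into a set which small errors cannot leave.

\begin{lemma}\label{lem:trap}
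Let $K\subseteq\Delta$ be compact with $h(K)\subseteq K$. Let $V\geq0$ and $\lambda>0$ be continuous functions on $K$ such that $V\circ h=\lambda V$, and $\lambda>1$ wherever $V=0$. Then for every sufficiently small $c>0$ there is a $\delta>0$ such that, for $p,p'\in K$,
\[V(p)\geq c\ \text{ and }\ \|p'-h(p)\|_\infty\leq\delta\quad\Longrightarrow\quad V(p')\geq c.\]
\end{lemma}

\begin{proof}
On the compact set $\{\lambda\leq1\}$ the function $\lambda V$ does not vanish, so it is bounded below there by some $m>0$. Let $c<m$ and $V(p)\geq c$. If $\lambda(p)\leq1$, then $V(h(p))\geq m>c$. If $\lambda(p)>1$, then $V(h(p))>V(p)\geq c$. By compactness, $V\circ h-c$ is bounded away from $0$ on $\{V\geq c\}$. The uniform continuity of $V$ now provides $\delta$.
\end{proof}

In the rest of this section $\delta$ is decreased finitely many times, independently of $N$ and of the initial configuration. The constant $C$ in Theorem \ref{thm:main} is the one given by Proposition \ref{prop:approx} for the final value of $\delta$.

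\subsection{Survival of the fitter species}

By \eqref{S}, Lemma \ref{lem:trap} applies on $\Delta$ with
\[V(p)=\frac{p_2}{v(p_1)},\qquad\lambda(p)=\frac{R_2(p)\,v(p_1)}{v(h_1(p))}.\]
Take a small $c\leq l/v(1)$ and the corresponding $\delta$, and let $K=\{p\in\Delta:V(p)\geq c\}$. This set is compact and contains $\rho_0$, and $p_2\geq c\,v(0)>0$ on it. The lemma shows that $h(K)\subseteq K$ and that
\begin{equation}\label{eq:K}
\rho_0,\dots,\rho_n\in K\quad\text{on }E_n.
\end{equation}
In particular $\tau_N^2>n$ on $E_n$, and \eqref{eq:surv} follows from Proposition \ref{prop:approx}. We keep this set $K$ in the next two subsections.

\subsection{Proof of Theorem \ref{thm:main}(i)}

Let $w$ be a weight satisfying \eqref{C}. Since $p_2>0$ on $K$, Lemma \ref{lem:trap} applies on $K$ with
\[V(p)=\frac{p_1}{w(p_2)},\qquad\lambda(p)=\frac{R_1(p)\,w(p_2)}{w(h_2(p))}.\]
Take a small $c\leq l/\max_{p\in K}w(p_2)$, so that $V(\rho_0)\geq c$, and decrease $\delta$ to suit this second application. By \eqref{eq:K} and induction, on $E_n$ we have $V(\rho_k)\geq c$ for all $k\leq n$. Hence $\tau_N^1>n$ on $E_n$, and Proposition \ref{prop:approx} gives (i).\qed

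\subsection{Proof of Theorem \ref{thm:main}(ii)}

Let $w$ and $\gamma\in(0,1)$ satisfy \eqref{D}, and put $r=\gamma^{-1/4}>1$. The function $p\mapsto\log w(p_2)$ is uniformly continuous on $K$. By \eqref{eq:K}, after decreasing $\delta$ we therefore have
\begin{equation}\label{eq:r1}
w(h_2(\rho_k))\leq r\,w(\rho_{k+1}(2))\quad\text{on }E_{k+1}.
\end{equation}
Let $\mathcal G_k$ be the $\sigma$-field generated by the graph and the process up to time $k$. A site can have type 1 at time $k+1$ only if it has type 1 after growth and is not itself attacked. So, for large $N$,
\begin{equation}\label{eq:r2}
\E\big(\rho_{k+1}(1)\,\big|\,\mathcal G_k\big)\leq(1-\alpha_{1,N})\,q_1(\rho_k)\leq r\,\phi_1\psi(S(\rho_k))\,\rho_k(1).
\end{equation}
Define $U_k=\rho_k(1)/w(\rho_k(2))$ on $E_k$, and $U_k=0$ otherwise. As $E_{k+1}\subseteq E_k\in\mathcal G_k$, the bounds \eqref{eq:r1}, \eqref{eq:r2} and \eqref{D} give
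\[\E(U_{k+1}\,|\,\mathcal G_k)\leq r^2\,\frac{\phi_1\psi(S(\rho_k))\,\rho_k(1)}{w(h_2(\rho_k))}\,\mathbf 1_{E_k}\leq r^2\gamma\,U_k=\gamma^{1/2}U_k.\]
Choose $B$ so that $1/B\leq w(p_2)\leq B$ on $K$. Then $U_0\leq B$, while $U_n\geq1/(BN)$ on $E_n\cap\{\tau^1_N>n\}$ for $n\geq1$. By Markov's inequality,
\[\P(\tau_N^1>n)\leq\P(E_n^c)+B^2N\gamma^{n/2}.\]
Take $c'=4/\log(1/\gamma)$, which does not depend on $l$, and $n=\lfloor c'\log N\rfloor$. For large $N$ we have $n\leq T_N$, so the right side is at most $N^{-2/3}+O(1/N)\leq N^{-1/2}$. This completes the proof of Theorem \ref{thm:main}.\qed

\appendix
\section{The parameter regions of Fredes, Linker and Remenik}\label{app}

Section \ref{sec:main} proves conclusion (i) of Theorem \ref{thm:main} whenever some weight satisfies \eqref{C}, and conclusion (ii) whenever some weight satisfies \eqref{D} with $\gamma<1$. To recover the regions of \cite[Thm.~2.7]{FLR22}, it is therefore enough to exhibit other weights. We write them as functions of $x=\beta_2p_2\in(0,\beta_2]$.

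Put $W=W_{\alpha_2}$. In the absence of type 1, the variable $x$ evolves by the map
\[H(x)=\beta_2\,g_{\alpha_2}(1-e^{-x})=\phi_2\,x\psi(x)\,W(1-e^{-x})^3.\]
We first check that $W$ is nonincreasing and that $g_{\alpha_2}$ increases and then decreases. For $\alpha_2=0$ this is clear from $W(q)=\min\{1,(1-q)/q\}$. For $s=1-\alpha_2<1$, equation \eqref{eq:quad} gives
\[q=\frac{1-W}{1-sW^2},\qquad g_{\alpha_2}=\frac{sW^3(1-W)}{1-sW^2}.\]
The derivative of the first expression in $W$ has the sign of $-(1-s)-s(1-W)^2$, which is negative. That of the second has the sign of $3-4W-sW^2+2sW^3$, which decreases from $3$ to $s-1<0$ on $[0,1]$. This proves both claims.

It follows that $H(x)/x$ decreases strictly from $\phi_2$ to $0$, so $H$ has a unique positive fixed point $x_f$. Also, $H$ increases up to a point $x_c$ and decreases afterwards. Let $x_m=H(x_c)$. By \eqref{eq:W} we have $qW(q)^3\leq2q(1-q)\leq\frac12$, so $\beta_2h_2\leq\phi_2/2$ on $\Delta$ and $x_m\leq\phi_2/2$.

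In this notation, the coexistence threshold of \cite[Sec.~4.3]{FLR22} is
\[\mathcal F_1=\begin{cases}1/\psi(x_f)&\text{if }x_f\leq x_c,\\ \big(\psi(x_f)\psi(x_m)\big)^{-1/2}&\text{if }x_f>x_c.\end{cases}\]
The domination condition $\phi_1<\mathcal F_2$ of \cite[Sec.~4.5]{FLR22} reads
\begin{equation}\label{eq:F2}
x_*<\min\{H(x_*),H(\phi_2/2)\},\qquad\text{where }\phi_1\psi(x_*)=1.
\end{equation}

\begin{prop}
If $\phi_1>\mathcal F_1$, some weight satisfies \eqref{C}. If \eqref{eq:F2} holds, some weight satisfies \eqref{D} with $\gamma<1$.
\end{prop}

\begin{proof}
Condition \eqref{C} says that $w(H(x))<\phi_1\psi(x)w(x)$ for $0<x\leq\beta_2$.

Suppose that $x_f\leq x_c$. Take $w(x)=\max\{x,x_f\}^M$, and pick $y>x_f$ with $\phi_1\psi(y)>1$. We have $H(x)\leq\max\{x,x_f\}$ for all $x$, so $w\circ H\leq w$ and \eqref{C} holds for $x\leq y$. For $x\geq y$, the ratio $w(H(x))/w(x)$ is at most $(\max\{H(y),x_f\}/y)^M$, which is smaller than $\phi_1\psi(\beta_2)$ when $M$ is large.

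Suppose that $x_f>x_c$. Put $m=1/\mathcal F_1$, so that $\psi(x_m)\leq m\leq\psi(x_f)$, and take $w=\max\{1,m/\psi\}$. If $x\geq x_f$, then $H(x)\leq x_f$, so $w(H(x))=1$, while $\psi(x)w(x)\geq m$. If $x\leq x_f$, then $w(H(x))\leq m/\psi(x_m)=\psi(x_f)/m$, while $\psi(x)w(x)\geq\psi(x_f)$. In both cases \eqref{C} follows from $\phi_1m>1$.

Finally, assume \eqref{eq:F2}. By continuity there are $y,y'$ with $x_*<y<\phi_2/2<y'$ and $y<\min\{H(y),H(y')\}$. Then $H\geq y$ on $[y,y']$. Take
\[\gamma=\phi_1\psi(y)<1,\qquad w(x)=\min\{x,y\}\,e^{-M(x-\phi_2/2)_+}.\]
For $p\in\Delta$ with $p_2>0$, let $t=\psi(S)/\psi(x)\leq1$. Since $q_2\leq1-e^{-x}$ and $W$ is nonincreasing, $tH(x)\leq\beta_2h_2\leq\phi_2/2$. Hence $w(\beta_2h_2)\geq t\min\{H(x),y\}$, and \eqref{D} follows from
\[\psi(x)w(x)\leq\psi(y)\min\{H(x),y\},\qquad0<x\leq\beta_2.\]
This inequality is clear on $[y,y']$, and it holds on $[y',\beta_2]$ when $M$ is large. For $x\leq y$ its left side is $x\psi(x)\leq y\psi(y)$, and the monotonicity of $W$ gives
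\[\frac{H(x)}{x\psi(x)}\geq\frac{H(y)}{y\psi(y)}>\frac1{\psi(y)}.\qedhere\]
\end{proof}

\end{document}
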